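# The steady state of the center-seeded deterministic sandpile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Lübeck, Rajewsky and Wolf suggest that a sandpile fed only at the center of an $L\times L$ square leaves the Bak–Tang–Wiesenfeld (BTW) universality class when its initial condition has the symmetry of the square. We treat this deterministic model rigorously. As $L\to\infty$, the time averages along all of its exponentially many symmetric orbits converge to a single state. The distributions of avalanche size, area, duration and radius converge with them. A time window reproduces this state if and only if it is longer than every power of $L$. In the limit, the last nontrivial wave of an avalanche reaches distance $\rho$ with probability of order $\rho^{-4}$, against at least $\rho^{-3/4+o(1)}$ in the BTW model. The two models therefore differ in a critical exponent. We do not determine the exponents of whole avalanches.

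## 1 Introduction

Critical exponents are properties of an ensemble. In equilibrium the ensemble is prescribed, whereas in self-organized criticality it is produced by the dynamics. For the randomly driven sandpile of Bak, Tang and Wiesenfeld [1], Dhar identified it as the uniform measure on recurrent configurations [2].

Much is known about this measure. Recurrent configurations correspond to spanning trees [3], and the measure has an infinite-volume limit [4]. Avalanches decompose into waves, which correspond to two-component forests [5]. On the square lattice the last wave has area exponent $11/8$ [6], and the corresponding lower bounds were proved in [7]. Bou-Rabee recently proved that planar avalanches are finite [8]. The exponents of whole avalanches remain open [9].

Wiesenfeld, Theiler and McNamara removed the randomness by adding every grain at the center [10]. Lübeck, Rajewsky and Wolf simulated this deterministic (DBTW) model [11]. From a symmetric initial condition they measured the area and radius exponents $\tau_a=1.368\pm0.011$ and $\tau_r=1.752\pm0.027$. They concluded that the square symmetry takes the model out of the BTW class. Exact work has concerned the period, the mean number of topplings and the number of symmetric configurations [10–13].

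Theorems about the uniform measure say nothing about an individual orbit. We know of no earlier proof that the time averages have a limit, that the limit is independent of the orbit, or that an exponent differs from its BTW value. We prove all three. The main step is a rigidity property: near the center, a typical symmetric configuration is determined by finitely many toppling invariants, known only approximately.

Section 2 constructs the limit state (Theorem 1). Section 3 treats the avalanche distributions (Theorem 2) and the exponent (Theorem 3). Asymmetric initial conditions are taken up in Sec. 4.

## 2 Definition of the model and static properties

Let $B_R=\{x\in\mathbb Z^2:|x|_\infty\le R\}$, and put $o=(0,0)$, $e=(1,0)$, $d=(1,1)$. The lattice is $\Lambda=B_M$, of side $L=2M+1$. A site of height $z(x)\ge4$ topples and passes one grain to each neighbor. Grains leaving $\Lambda$ go to the sink. Write
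$$\Delta f(x)=4f(x)-\sum_{y\sim x}f(y).$$
On functions vanishing outside $\Lambda$ this is the toppling matrix, and $G=\Delta^{-1}$.

Let $\deg_F(x)$ be the number of neighbors of $x$ in $F$. A nonempty finite set $F$ is *forbidden* for $z$ if $z(x)<\deg_F(x)$ for all $x\in F$. A stable configuration is recurrent exactly when it has no forbidden set. Every integer function on $\Lambda$ is congruent modulo $\Delta\mathbb Z^\Lambda$ to exactly one recurrent configuration [2,3].

Let $\Gamma$ be the symmetry group of the square. "Symmetric" will mean $\Gamma$-invariant. A symmetric function is determined by its values on the *octant* $0\le x_2\le x_1$, whose *rim* consists of the axis $x_2=0$ and the diagonal $x_2=x_1$.

Adding grains at $o$ preserves symmetry, and after a transient the motion is recurrent and periodic. Diagonal sites other than $o$ receive grains in pairs. Their parities are conserved and affect no toppling, so we take them to be even. Let $E$ be the group of symmetric integer functions on $\Lambda$ that are even at these sites. Let $S_L$ be the set of recurrent configurations in $E$, and $\mu_L$ the uniform measure on $S_L$.

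For $z\in S_L$ and $g\in E$, denote the recurrent representative of $z+g$ by $z\oplus g$. By uniqueness it lies in $S_L$, and $z\mapsto z\oplus g$ preserves $\mu_L$. Hence
$$z\oplus g=z+g-\Delta n,\qquad \langle n\rangle_{\mu_L}=Gg, \tag{1}$$
with $n$ symmetric and integer. If $g\ge0$, then $n$ counts the topplings.

The set $S_L$ splits into many orbits. The symmetric integer solutions of $\Delta v=4v$, $v(o)=0$, form a lattice of rank at least $\lfloor M/2\rfloor$, as one sees from the sine eigenbasis. Each gives a conserved quantity $\sum_xv(x)z(x)\bmod16$, which is nontrivial on $E$ unless $v$ is even everywhere. So there are at least $2^{\lfloor M/2\rfloor}$ orbits.

Given a starting point $z_L$ and a window length $\Theta_L$, let $\nu_L$ be the empirical distribution of $z_L\oplus k\delta_o$, $0\le k<\Theta_L$. Call the windows *long* if $\ln\Theta_L/\ln L\to\infty$. This includes the average over a full period, since the period may be repeated. Convergence of states means convergence on every finite set of sites.

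**Theorem 1.** *The measures $\mu_L$ converge to a state $\mu$. For every choice of starting points $z_L\in S_L$, the time averages $\nu_L$ converge to $\mu$ if and only if the windows are long.*

The proof occupies the rest of this section.

### Potentials and phases

The *potential* of $z$ is $u=Gz$. Its values modulo one are the toppling invariants of [12]. Our use of summable differences of the Green function follows [14,15].

Let $V$ be the potential kernel of $\mathbb Z^2$, with $\Delta V=-\delta_o$ and $V(o)=0$. It has an asymptotic expansion to all orders, consisting of $\frac1{2\pi}\ln|x|$, a constant, and smooth homogeneous terms of degrees $-2,-4,\dots$ [16]. Also $V(j,j)\in\mathbb Q/\pi$ [17].

For finitely supported real $g$ put $\xi_g=-V*g$, so that $\Delta\xi_g=g$. Regard sites as complex numbers. If $g$ annihilates all polynomials of degree less than $m\ge1$, Taylor's formula gives
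$$\xi_g(x)=\frac1{2\pi m}\operatorname{Re}\Big[x^{-m}\sum_yg(y)y^m\Big]+O(|x|^{-m-1}). \tag{2}$$
If $g$ is supported in $\Lambda$ and $\xi_g$ is summable, the method of images gives
$$Gg(x)=\sum_\tau(\det\tau)\,\xi_g(\tau x),\qquad \sum_{x\in\Lambda}|Gg(x)-\xi_g(x)|\le\sum_{x\notin\Lambda}|\xi_g(x)|. \tag{3}$$
Here $\tau$ runs over the group generated by the reflections in the lines $x_1=\pm(M+1)$ and $x_2=\pm(M+1)$.

**Lemma 1.** *There is a constant $C_0$ such that $|u(x)-u(x')|\le C_0R$ for every symmetric $z$ with $0\le z\le3$ and all neighbors $x,x'\in B_R\subset\Lambda$.*

*Proof.* Put $g=\frac18\sum_{\sigma\in\Gamma}(\delta_{\sigma x}-\delta_{\sigma x'})$. By (3),
$$|u(x)-u(x')|=\Big|\sum_y Gg(y)z(y)\Big|\le3\sum_y|\xi_g(y)|.$$
Since $|\nabla V(y)|\le C/(1+|y|)$, the sites with $|y|\le4R$ contribute $O(R)$.

For $|y|>4R$ we insert the expansion of $V$. The symmetrized logarithm is a multiple of $\ln|(y^4-x^4)(y^4-\bar x^4)|$, whose $x$-gradient is $O(R^3|y|^{-4})$. The symmetrized term of degree $-2$ is even in $x$, so its $x$-gradient is $O(R|y|^{-4})$. The remainder is $O(|y|^{-4})$. These terms also sum to $O(R)$. ∎

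Define the *phases*
$$\varphi_0=u(e)-u(o),\qquad \varphi_j=u(j,j)-u(o)\quad(j\ge1),$$
all modulo one. Note that $\varphi_0=-z(o)/4$.

For $x\in B_R$, the difference $u(x)-u(o)$ is, modulo one, a fixed integer combination of $\varphi_0,\dots,\varphi_R$. Indeed, the equation $\Delta u=z$ at $(i,j)$ with $j<i$ contains $u(i+1,j)$ with coefficient $-1$. Half of the equation at $(i,i)$ contains $u(i+1,i)$ with coefficient $-1$. One can therefore solve column by column. The same combinations apply to any symmetric harmonic function.

**Lemma 2.** *Fix $R$. Under $\mu_L$, and under $\nu_L$ for long windows, $(\varphi_0,\dots,\varphi_R)$ converges to the uniform distribution on $(\frac14\mathbb Z/\mathbb Z)\times(\mathbb R/\mathbb Z)^R$, uniformly in the starting point.*

*Proof.* Topplings do not change the phases, and each added grain translates them by a fixed vector. By Weyl's criterion it suffices to show that every nontrivial character advances, per grain, by an angle bounded below by a power of $1/L$. The statement for $\mu_L$ then follows by averaging over starting points.

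Characters of $\varphi_0$ alone cause no difficulty. Otherwise take integers $b_1,\dots,b_R$, not all zero, and put
$$g=\sum_jb_j\big(\tfrac14\mathbf 1_{\Gamma(j,j)}-\delta_o\big). \tag{4}$$
One grain increases $\sum b_j\varphi_j$ by $Gg(o)$. We claim that
$$Gg(o)=\xi_g(o)+cL^{-m}(1+o(1))\qquad\text{with } c\ne0,\ m\ge4. \tag{5}$$
This keeps $Gg(o)$ at distance at least $c'L^{-m}$ from $\frac14\mathbb Z$ for large $L$, whatever the value of $\xi_g(o)$, and so proves the lemma.

Let $m$ be the largest integer such that some $g'=g-\Delta h$, with $h$ real and finitely supported, annihilates all polynomials of degree less than $m$. To see that $m$ is finite, use Fourier variables $\theta_1,\theta_2$ and put $\alpha,\beta=(\theta_1\pm\theta_2)/2$. Then
$$\hat\Delta=4-4\cos\alpha\cos\beta,\qquad \hat g=q(\cos^2\alpha)+q(\cos^2\beta),$$
where $q$ is a nonconstant polynomial. On the complex curve $\hat\Delta=0$, the function $\hat g$ equals $q(\zeta)+q(1/\zeta)$ with $\zeta=\cos^2\alpha$. This rational function is nonzero, so it vanishes to finite order at $\alpha=0$. That order bounds $m$.

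By averaging we may take $h$ symmetric. The moment $\sum g'(y)y^m$ is nonzero. Otherwise the Taylor term of $\hat g'$ of degree $m$ would vanish at $\theta=(1,\pm i)$ and be divisible by $\theta_1^2+\theta_2^2$. A change of $h$ would then increase $m$. Symmetry now forces $m$ to be a multiple of four and the moment to be real.

Since $\xi_g=h+\xi_{g'}$, Eq. (2) gives $\xi_g(x)=c_1\operatorname{Re}x^{-m}+O(|x|^{-m-1})$ with $c_1\neq0$. By (3), Eq. (5) holds with
$$c=c_1\sum_{(k,l)\ne(0,0)}(-1)^{k+l}(k+il)^{-m}.$$
The four nearest terms of this sum give $-4$. The others have total modulus at most $1+\sum_{k\ge2}8k^{-3}<3$. Hence $c\ne0$. ∎

### Spanning trees

Symmetric configurations can be followed on the octant [12,13]. Let $H$ be the planar graph formed by the octant of $\Lambda$ and the sink, with single edges along the axis and double edges elsewhere. We also view double edges as edges of conductance two. Give a site the height $z(x)$ on the rim away from $o$, the height $2z(x)$ off the rim, and the height $\lfloor z(o)/4\rfloor$ at $o$.

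Toppling all images of a site is then an ordinary toppling on $H$. Where all edges are double, the parity of the height affects neither topplings nor recurrence. Apart from these parities and the value of $z(o)$, the measure $\mu_L$ is therefore the uniform recurrent measure of $H$. Every fourth grain starts an avalanche at the leaf $o$ of $H$.

For a set $Z$, let $D_Z(z)$ be the largest set $F$ such that $z(x)<\deg_F(x)$ for all $x\in F\setminus Z$. It is the set left unburnt by the burning algorithm when $Z$ is not allowed to burn. We use the following known fact [3,18].

**(T1)** On any finite connected multigraph with a sink, $D_Z$ of a uniform recurrent configuration has the law of the set of descendants of $Z$, including $Z$, in the uniform spanning tree directed toward the sink.

Wilson's algorithm, planar duality and the Nash-Williams inequality are used as in [19].

**Lemma 3.** *For fixed finite symmetric $Z$ and $1\le\rho<M$, we have $\mu_L(D_Z\not\subset B_\rho)\le C_Z\rho^{-4}$.*

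*Proof.* We may assume $Z\subset B_{\rho-1}$. Suppose that a descendant $x$ of $v\in Z$ has $x_1>\rho$. The tree path from $x$ to the sink and the horizontal ray from $x$ to the sink contain a simple cycle through $v$. This cycle encloses a face incident to $v$. The path from that face to the outer face in the dual tree must cross the ray.

By Wilson's algorithm, it suffices to bound the probability $p(\rho)$ that the dual random walk from a fixed face reaches abscissa $\rho+\frac12$ before the outer face. This walk lives on the half-integer points of the octant. It is killed on the diagonal, and steps across the axis have double weight and kill it as well. The function $Q(x)=x_1x_2(x_1^2-x_2^2)$ is harmonic for this walk, with value zero at the outer face.

At points of the target column farther than $\delta\rho$ from the rim, $Q\ge c\delta\rho^4$. By optional stopping, these points contribute at most $C_\delta\rho^{-4}$. There are $O(\delta\rho)$ other points when $\delta\rho\ge1$. Starting from abscissa $\lfloor\rho/2\rfloor+\frac12$, each of them is the first point hit with probability $O(1/\rho)$, by comparison with simple random walk. Thus
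$$p(\rho)\le C_\delta\rho^{-4}+C\delta\,p(\lfloor\rho/2\rfloor).$$
Choosing $C\delta=1/100$ and iterating gives the claim. ∎

### Rigidity

Let $z\in S_L$, $A\ge1$ and $R<M$. An *$(A,R)$-move* of $z$ is a symmetric integer function $w$ on $B_R$ with the following properties:

* $w(o)=0$, and $w$ changes by at most $AR$ between neighbors;
* $z'=z-\Delta w$ is stable on $B_{R-1}$ and has no forbidden set there.

We say that a statement holds *typically* if the $\mu_L$-probability that it fails tends to zero when first $L\to\infty$ and then $R\to\infty$.

**Proposition 4.** *For all $A$ and $\rho$, typically every $(A,R)$-move of $z$ vanishes on $B_\rho$.*

The move may depend on $z$ in an arbitrary way. This is what will allow us to treat every orbit.

*Proof.* **Step 1: two deterministic facts.** Let $f$ be a symmetric integer function on $B_R$ with $\Delta f=z_1-z_2$ on $B_{R-1}$, where $z_1,z_2$ are stable and have no forbidden sets.

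First, every component of $\{f\ge c\}$ or $\{f\le c\}$ reaches the boundary of $B_R$. If a component of $\{f\ge c\}$ did not, let $F$ be the set where $f$ is maximal on it. On $F$ we would have $z_2=z_1-\Delta f\le3-(4-\deg_F)$, so $F$ would be forbidden. For $\{f\le c\}$, exchange $z_1$ and $z_2$. We call this the *maximum principle*.

Second, consider the *arc* $(R,0),(R,1),\dots,(R,R)$, and order the rim from $(R,0)$ through $o$ to $(R,R)$. If $f$ is nondecreasing along the arc, then it is nondecreasing along the rim. To see this, suppose that $x$ precedes $x'$ on the rim and $f(x)>f(x')$. Folding the paths given by the maximum principle into the octant, we can join $x$ to an arc point $p$ within $\{f\ge f(x)\}$, and $x'$ to an arc point $p'$ within $\{f\le f(x')\}$. The paths are disjoint, so by planarity $p$ precedes $p'$. But $f(p)>f(p')$, a contradiction. The same holds for nonincreasing $f$.

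**Step 2: moves vanish on the rim.** The polynomial
$$P(x)=x_1^4-6x_1^2x_2^2+x_2^4-x_1^2-x_2^2$$
is symmetric and satisfies $\Delta P=0$ and $P(o)=P(e)=0$. For $0\le j<R$,
$$P(R,j)-P(R,j+1)=(2j+1)\big(6R^2-2j(j+1)\big)\ge4R^2 .$$
Put $\lambda=(A+C_0)/R$ and assume $R>8$. By Lemma 2, for large $L$ some $z^*\in S_L$ has phases as close as we wish to those of $\lambda P$. Its potential then equals $\lambda P+\text{const}+h$ on $B_R$, up to an error of at most $1/R$, where $h$ is symmetric and integer. Extend $h$ by zero and put $g^*=z^*-\Delta h\in E$. Then
$$|Gg^*-\lambda P-\text{const}|\le1/R\ \text{ on }B_R,\qquad g^*=0\ \text{ on }B_{R-1}. \tag{6}$$
The second statement holds because $g^*$ is an integer of modulus at most $8/R$ there.

Let $z_\pm=z\oplus(\pm g^*)$, with potentials $u_\pm$. The functions in (1) are
$$n_\pm=\pm Gg^*+u-u_\pm .$$
For any move $w$, the function $f_\pm=w-n_\pm$ satisfies $\Delta f_\pm=z_\pm-z'$ on $B_{R-1}$. Along the arc, $Gg^*$ decreases at each step by at least $4(A+C_0)R-1$. By Lemma 1, the other terms of $f_\pm$ change by at most $(A+2C_0)R$. So $f_+$ increases and $f_-$ decreases along the arc. By Step 1, $f_+$ is nondecreasing and $f_-$ is nonincreasing along the rim.

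Taking $w=0$ shows that $n_\pm$ are monotone along the rim. Thus $\pm[n_\pm(\rho,0)-n_\pm(\rho,\rho)]$ is a nonnegative integer. By (1) and (6), its mean is at most
$$\lambda(5\rho^4+\rho^2)+2/R,$$
which tends to zero as $R\to\infty$. Typically, therefore, both $n_\pm$ are constant on the part of the rim in $B_\rho$. Every move is then both nondecreasing and nonincreasing there, and so vanishes there.

**Step 3: induction over rows.** Let $U_j$ consist of the diagonal and the rows $0,\dots,j$ of the octant. Assume that, for all $A$ and $\rho$, typically every move vanishes on $U_j\cap B_\rho$. Step 2 is the case $j=0$.

Fix $x=(i,j+1)$ with $i\ge j+2$, and put $y=(i,j)$ and $Z=B_i$. It suffices to show that typically $w(x)=0$ for every move. Below, $\rho>i$ is an auxiliary radius, sent to infinity after $L$ and $R$.

*(a) Negative values.* Suppose that $w$ vanishes on $U_j\cap B_\rho$ and $w(x)<0$. Then $z(y)-z'(y)=\Delta w(y)>0$. Put $g=(4-z(y))\mathbf 1_{\Gamma y}$, which is one of three fixed functions because $z'(y)\ge0$. Adding $g$ to $z$ causes topplings $n$ with $n(y)\ge1$ and produces $\tilde z=z\oplus g$. In contrast, $z'+g$ is stable and has no forbidden set.

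By Lemma 1, $w-n+n(o)$ is therefore an $(A+3C_0,R)$-move of $\tilde z$. Each of the three candidates for $\tilde z$ has law $\mu_L$. So the induction hypothesis shows that typically $n$ is constant on $U_j\cap B_\rho$.

Let $F$ be the set where $n$ is maximal. On $F\setminus\Gamma y$ we have $\tilde z=z-\Delta n<\deg_F$. Since $\tilde z$ is recurrent, $F$ meets $\Gamma y$. Hence $n(y)$ is the maximum, and $(\rho,0)\in F\subset D_Z(\tilde z)$. By Lemma 3 this has probability $O(\rho^{-4})$. So typically $w(x)\ge0$ for every move.

*(b) Positive values.* Let $R'=\lfloor R^{1/3}\rfloor$. By (6) and Lemma 1, $n_-(o)-n_-$ is an $(A',R')$-move of $z_-$, with $A'$ depending only on $A$. Since $z_-$ has law $\mu_L$, the induction hypothesis and (a) apply to it. Typically, this function vanishes on $U_j\cap B_\rho$ and is nonnegative at $x$.

Suppose now that a move $w$ of $z$ vanishes on $U_j\cap B_\rho$ and has $w(x)\ge1$. Then $f=w-n_-+n_-(o)$ vanishes on $U_j\cap B_\rho$, satisfies $f(x)\ge1$, and decreases along the arc. By the maximum principle, a path in the octant on which $f\ge1$ joins $x$ to an arc point $p$. Prolong it to the axis by the vertical segment $I$ from $y$ to $(i,0)$.

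Let $F$ be the component of $(\rho,0)$ in $\{f\le0\}\setminus I$, taken within the octant of $B_R$. Arc points with $f\le0$ lie beyond $p$, and the prolonged path separates them from $(\rho,0)$. So $F$ does not meet the arc.

Every outside neighbor of $\Gamma F$ either has $f\ge1$ or lies in $\Gamma I$, where $f=0$. The maximum principle gives $f=0$ on $\Gamma F$. At each site of $\Gamma F$ we then have
$$z_-=z'+\Delta f<\deg_{\Gamma(F\cup I)} .$$
Since $\Gamma I\subset Z$, it follows that $(\rho,0)\in D_Z(z_-)$. This again has probability $O(\rho^{-4})$, and the induction is complete. Finitely many rows cover the octant of any fixed box, so the proposition follows. ∎

### Proof of Theorem 1

Let $z$ have law $\mu_L$. Let $z'$ have law $\mu_{L'}$, or $\nu_{L'}$ with long windows. Fix $R$. By Lemma 2 we can couple $z$ and $z'$ so that the differences of their phases $\varphi_0,\dots,\varphi_R$ tend to zero in probability as $L,L'\to\infty$.

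With probability tending to one, $u-u'-u(o)+u'(o)$ is then within $1/9$ of a symmetric integer function $w$ on $B_R$. On $B_{R-1}$ the integer $z-z'-\Delta w$ has modulus less than one, so it vanishes. By Lemma 1, $w$ is a $(2C_0+1,R)$-move of $z$. Letting $R\to\infty$, Proposition 4 shows that $z$ and $z'$ agree on any fixed box with probability tending to one. Hence $\mu_L$ converges, and $\nu_L$ has the same limit.

Conversely, suppose that $\Theta_L\le L^k$ along a subsequence. Choose integers $b_j$, not all zero, with
$$\sum_jb_jj^{2l}=0\quad(1\le l\le k),\qquad \sum_jb_j\,\pi V(j,j)=0 .$$
This is possible because there are only finitely many equations and their coefficients are rational. The function $g$ in (4) then has $\xi_g(o)=0$, and $m>k$ in (5). So the phase $\sum b_j\varphi_j=\sum_xGg(x)z(x)$ moves by $o(1)$ during the whole window.

By (3), this phase differs uniformly by $o(1)$ from
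$$\Psi_g(z)=\sum_x\xi_g(x)z(x)\bmod1, \tag{7}$$
which is continuous in the product topology. Every limit point of $\nu_L$ along the subsequence is therefore concentrated on one level set of $\Psi_g$. Under $\mu$, however, $\Psi_g$ is uniformly distributed, by Lemma 2. The two states are mutually singular. ∎

## 3 Dynamics

### 3.1 Characterization of the avalanches

A *wave* consists of one toppling of $o$ and all topplings that follow while $o$ is held fixed. No site topples twice in a wave [5].

In the symmetric model, a wave containing $e$ returns four grains to $o$ and triggers another wave. The last wave is therefore always $\{o\}$. Every other site has four or eight images, so the size $s$ is congruent modulo four to the number of waves. The four branches of the size distribution seen in [11] thus sort avalanches by their number of waves modulo four.

Consider the two-component spanning forests of $H$ that separate $o$ from the sink. Let $\mathsf m$ be their counting measure divided by the number of spanning trees, and let $W$ be the component of $o$. We use the correspondence between waves and forests [5,7,8], which holds on any finite connected multigraph.

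**(T2)** For a uniform recurrent configuration, the expected number of waves equal to a set $X$ is $\mathsf m(W=X)$. Counted over all such waves, the heights left on $X$ are uniformly distributed over the recurrent configurations of the graph induced on $X$, with sink $o$.

**Theorem 2.** *Under $\mu$, avalanches are almost surely finite. For every choice of $z_L\in S_L$ and of long windows, the empirical distribution of the complete avalanche history converges in total variation to its distribution under $\mu$. In particular, size, area, duration and radius have one joint limit law, common to all symmetric orbits.*

*Proof.* Whether an avalanche stays in $B_R$, and its history if it does, depend only on the heights in $B_{R+1}$. By Theorem 1 it suffices to show that typically the avalanche stays in $B_R$. The reduction to spanning trees below is due to Bou-Rabee [8]. His subsequent estimate is for the full lattice, so we give another that allows for the rim.

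Let $x=(\rho,0)$. A wave that misses $x$ contains $(i,0)$ but not $(i+1,0)$ for some $i<\rho$. Adding this edge to its forest gives a spanning tree in which $W$ is the set of descendants of $(i,0)$. By (T1), (T2) and Lemma 3, the expected number of such waves that leave $B_R$ is at most $C_\rho R^{-4}$. It remains to show that the probability that $x$ topples tends to zero as $\rho\to\infty$, uniformly in large $L$.

If $x$ topples, then some wave $X$ contains $x$ and the next does not. The next wave contains every site that burns from $o$ within $X$ when the sites adjacent to the complement of $X$ are not allowed to burn.

For a forest with $x\in W$, let $\gamma$ be its path from $x$ to $o$. Call an edge from $\gamma$ to the component of the sink a *contact*, and let $K$ be the total conductance of the contacts. Set $K=0$ if $x\notin W$. Applying (T2), and (T1) to the graph induced on $X$, we obtain
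$$\mu_L(x\text{ topples})\le\mathsf m(K>0).$$

Adding a contact to the forest gives a spanning tree in which the paths from $x$ and $o$ to the sink merge at the endpoint of that contact. The tree determines both the forest and the contact. Hence
$$\int K\,d\mathsf m\le1,\qquad \mathsf m(\text{some contact starts in }B_\ell)\le C_\ell\rho^{-4}, \tag{8}$$
where the second bound is Lemma 3.

Contract $\gamma$ to a point. A contact, together with the forest path $\beta$ from its other end to the sink, cuts the planar graph into an axis side and a diagonal side. This orders the contacts, the *first* being the one with no contact on its axis side. Given $\gamma$, the contact and $\beta$, the forests on the two sides are independent.

By Wilson's algorithm, the conditional mean of the part of $K$ on the diagonal side is the effective conductance, through that side, between $\gamma$ and $\beta$ together with the sink. By planar duality this is the effective resistance of the dual network between the face next to the contact and the outer face along the diagonal.

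Call the contact *linked to the diagonal* if a dual path joins that face to the diagonal without crossing $\gamma$, while staying within distance $\ell$ of the contact. If it is not linked, the lattice squares of radii $2,\dots,\ell-1$ around it give disjoint cutsets. The square of radius $k$ has $8k$ edges, so the Nash-Williams inequality bounds the resistance below by $c\ln\ell$.

Being first depends only on the axis side. The first bound in (8) therefore gives
$$\mathsf m(\text{the first contact is not linked to the diagonal})\le C/\ln\ell .$$
In the same way, the forests whose last contact is not linked to the axis have measure at most $C/\ln\ell$.

Suppose that both links exist. Either they start at the same contact, or their endpoints alternate along the boundary of the region outside $\gamma$ and they meet. In both cases the first contact is within distance $O(\ell)$ of both the axis and the diagonal, so it starts in $B_{C\ell}$. By (8),
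$$\mu_L(x\text{ topples})\le C/\ln\ell+C'_\ell\rho^{-4}.$$
Let $\rho\to\infty$ and then $\ell\to\infty$. ∎

### 3.2 Scaling behavior of the avalanches

The *closing wave* of an avalanche is the last wave that contains a site other than $o$, if there is one. This definition applies to both models.

**Theorem 3.** *In the limit law of Theorem 2, the probabilities per avalanche satisfy*
$$\operatorname{Prob}\big(\text{closing wave contains }(\rho,0)\big)=\frac3{\pi\rho^4}+O(\rho^{-5}), \tag{9}$$
$$\operatorname{Prob}\big(\text{closing wave leaves }B_\rho\big)\le C\rho^{-4}. \tag{10}$$
*The probability in (10) is thus of exact order $\rho^{-4}$. For avalanches started at $o$ in the BTW steady state, it is at least $\rho^{-3/4+o(1)}$ in the limit $L\to\infty$.*

*Proof.* By Theorem 2 we may compute under $\mu_L$ and let $L\to\infty$.

After the closing wave $X$, only $o$ topples. Every site of $X\setminus B_1$ therefore ends with height less than $\deg_X$. So $X\subset D_{B_1}(z\oplus\delta_o)$, and Lemma 3 gives (10).

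A wave contains $e$ exactly when $z(e)=3$ before it. Afterwards the height at $e$ is $\mathbf 1_{(2,0)\in W}+2\cdot\mathbf 1_{d\in W}$. Thus a wave containing $e$ is the closing wave exactly when it misses $(2,0)$ or $d$.

Let $x=(\rho,0)$ with $\rho\ge2$. Both components of a forest are connected, so by planarity a wave containing $x$ also contains $e$ and $(2,0)$. By (T2), the probability in (9) is $\mathsf m(x\in W,\ d\notin W)$.

By the matrix-tree theorem, the Green function $G_H(x,y)$ is the normalized number of two-component forests in which $x$ and $y$ both lie outside the component of the sink. A component containing $x$ and $d$ separates $e$ from the sink, so it contains $e$. Therefore
$$\mathsf m(x\in W,\ d\notin W)=G_H(x,e)-G_H(x,d)=Gg(x),\qquad g=\mathbf 1_{\Gamma e}-\mathbf 1_{\Gamma d}.$$
The function $g'=g-\Delta\delta_o$ annihilates the polynomials of degree less than four, and $\sum g'(y)y^4=24$. By (3), $Gg(x)\to\xi_g(x)=\xi_{g'}(x)$. Equation (2) now gives (9).

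In the BTW model, a wave is the last one exactly when it misses a neighbor of $o$. Deleting the outgoing edge of $o$ from a spanning tree of $\Lambda$ and the sink produces the forest of such a wave. Each forest arises from at most four trees. By (T2), for $x\ne o$,
$$\operatorname{Prob}(x\in\text{closing wave})\ge\tfrac14\operatorname{Prob}(x\text{ is a descendant of }o).$$
As $L\to\infty$, the last probability tends to the probability that the loop-erased walk from $x$ passes through $o$. This is at least $|x|^{-3/4+o(1)}$, the estimate behind Theorem 1.1(i) of [7]. ∎

The separation of the two models does not depend on this last estimate. The loop-erased walk from $o$ visits one of the $8\rho$ sites with $|x|_\infty=\rho$. By translation invariance, this already gives a BTW lower bound of order $1/\rho$.

The exponent $4=\pi/(\pi/4)$ reflects the opening angle of the octant. Ivashkevich, Ktitarev and Priezzhev found the same dependence on the angle for avalanches started in an open corner [20].

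The computation also gives an exact value of the size distribution. An avalanche has $s>1$ exactly when it has a closing wave. By the tabulated values of $V$ [17], this wave contains $(2,0)$ with probability $\xi_g(2,0)=76/(3\pi)-8$. It misses $(2,0)$ with probability $4[V(2,0)-V(e)]=3-8/\pi$. Along every sequence of symmetric orbits, therefore,
$$P_s(1)\longrightarrow6-\frac{52}{3\pi}\approx0.483 .$$

## 4 Discussion

Averaging the DBTW model over all recurrent initial conditions gives exactly the BTW steady state with seeding at $o$, because adding a grain preserves the uniform measure. Theorem 3 thus compares each symmetric orbit with the average orbit. Both have the same toppling rule, which in the classification of Ben-Hur and Biham [21] would fix the exponents. For the closing wave it does not.

The simulations in [11] also indicated BTW scaling for asymmetric initial conditions. For individual orbits, this needs two qualifications.

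**Proposition 5.** *(i) For arbitrary recurrent starting points and arbitrary windows, every limit point of the time averages is singular with respect to the infinite-volume BTW state.*

*(ii) There are starting points fixed by no nontrivial element of $\Gamma$ whose averages over long windows converge to $\mu$. They therefore have the avalanche law of Theorems 2 and 3.*

*Proof.* (i) Take $g=\sum_{\sigma\in\Gamma}(\det\sigma)\delta_{\sigma(2,1)}$. By (2), $\xi_g=O(|x|^{-4})$. By antisymmetry $Gg(o)=0$, so $\sum_xGg(x)z(x)\bmod1$ is conserved. As before, every limit point is concentrated on a level set of the function $\Psi_g$ in (7).

The function $\xi_g$ vanishes on the rim and tends to zero at infinity. By the maximum principle for superharmonic functions, it is positive inside the octant. For each integer $k\ne0$ and all large $L$, there is consequently a site where $kGg$ is not an integer. Adding a grain there preserves the BTW measure and multiplies $\exp(2\pi ik\sum_x Gg(x)z(x))$ by a constant different from one. The mean of this function is therefore zero. So $\Psi_g$ is uniformly distributed in the BTW state.

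(ii) Let $y=(M,1)$ and start from $z\oplus\delta_y$ with $z\in S_L$. The function $G\delta_y$ is an exit probability and takes values in $(0,1)$. Thus $G(\delta_y-\delta_{\sigma y})$ is not integer-valued for $\sigma\ne1$, and the starting point has no symmetry.

Adding $\delta_y$ causes no more topplings than adding $\mathbf 1_{\Gamma y}$. By (1), it changes a height in $B_\rho$ with $\mu_L$-probability at most $\sum_{x\in B_{\rho+1}}G\mathbf 1_{\Gamma y}(x)$. This tends to zero, even when $\rho\to\infty$ sufficiently slowly with $L$. Additions commute, so by Markov's inequality the orbits of $z$ and $z\oplus\delta_y$ agree on $B_\rho$ during a fraction $1-o(1)$ of the window, for a fraction $1-o(1)$ of all $z$. Theorem 1 completes the proof. ∎

Any agreement between a single asymmetric orbit and the BTW model can therefore concern only features such as exponents, and not the state itself. Merely breaking the symmetry does not guarantee even that.

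The full symmetry of the square enters our argument in Step 2 of Proposition 4. The first nonconstant symmetric harmonic polynomial has degree four. It can be steep enough on the arc to dominate every move and still be of size $1/R$ near the center.

Several questions remain open. We have not computed $\tau_a$ or $\tau_r$, nor shown that these particular exponents differ from their BTW values. Our separation of the models rests on the closing wave. Theorem 1 also shows that runs of length polynomial in $L$ do not sample $\mu$, and we do not know whether this affects the exponents measured in such runs.

To summarize, all symmetric orbits of the center-seeded sandpile share one steady state and one avalanche law in the limit $L\to\infty$. Reaching that state takes superpolynomial time. Its closing waves have radius tail exponent $4$, whereas the BTW exponent is at most $3/4$.
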